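\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{sbpara}[subsubsection]{}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\toric}{toric}
\DeclareMathOperator{\pr}{pr}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
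\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Perfectly toroidal compactifications of the moduli spaces of Drinfeld modules over the complete curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every coefficient ring $A$, every rank and every fine level subgroup, we compactify the moduli space of Drinfeld $A$-modules by projective schemes attached to cone decompositions, and we prove that these schemes are toroidal after perfection. The result holds over the complete curve, including the place $\infty$, apart from an explicit finite set of places determined by the level. For $A=\F_q[T]$ and principal level no perfection is needed, which extends the log smoothness theorem of Fukaya, Kato and Sharifi across $\infty$. An example shows that perfection cannot be omitted in general.
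\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Summary}

\begin{sbpara}
Let $X$ be a smooth, projective, geometrically connected curve over $\F_q$, with function field $F$ of characteristic $p$. Let $\infty$ be a closed point, with valuation $v_\infty$ and uniformizer $\pi$, and put $A=\Gamma(X\setminus\{\infty\},\cO_X)$. Let $k$ be an algebraic closure of $\F_q$. For $0\ne b\in A$, put $\deg b=\dim_{\F_q}A/bA$.

For $A=\F_q[T]$ and a principal level $N$, Fukaya, Kato and Sharifi \cite[Thm.~1.3.5]{FKS} compactified the moduli space of Drinfeld modules of rank $d$ by log regular schemes indexed by cone decompositions. These are proper over $A$ (over $A[1/N]$ if $N$ is a prime power) and log smooth away from $N$. They left general $A$ to a sequel.
\end{sbpara}

\begin{sbpara}
We extend the geometric part of their theorem in three ways. The ring $A$ is arbitrary, the level is any fine open subgroup of $\GL_d(\hat A)$, and the base includes $\infty$. In this generality we prove that the compactifications are toroidal up to universal homeomorphism, locally for the \'etale topology, and we show that this qualification is needed. For $\F_q[T]$ and principal level we prove the result without the qualification, over $\infty$ as well.
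\end{sbpara}

\begin{sbpara}
Satake compactifications are due to Kapranov \cite{Kap} and Pink \cite{P2}, and to Hartl and Yu \cite{HY} integrally away from the level. A toroidal theory was sketched by Pink \cite{P1}, with ideas of Fujiwara. The degeneration of Drinfeld modular curves at $\infty$ goes back to Drinfeld \cite{D}.

Temkin \cite{Te} proved that any valuation can be uniformized after a purely inseparable extension, and resolution of singularities in positive characteristic has recently been announced (see \cite{JS}). Such results allow unspecified blow-ups. They do not describe the schemes defined below, and they do not give smoothness over $X$ at every place prime to the level. We do not use them.
\end{sbpara}

\subsection{The compactifications}\label{defs}

\begin{sbpara}
Fix $d\ge1$. For a nonzero ideal $N$ with at least two prime divisors, let $\cM^d_N$ be the moduli scheme of Drinfeld modules of rank $d$ with Drinfeld level $N$ structure. It is affine, regular of dimension $d$, flat and of finite type over $A$, and smooth over $A$ outside $N$ \cite[\S5]{D}. If $N$ has one prime divisor, the same holds away from that prime. For an open subgroup $\cK\subset\GL_d(\hat A)$, choose $N$ with two prime divisors such that $\cK$ contains the principal congruence subgroup $\cK(N)$, and put $\cM_\cK=\cM^d_N/(\cK/\cK(N))$.

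Call a closed point $\fp\in X$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(i)] For some maximal ideal $\fq\ne\fp$ of $A$, the image of $\cK$ in $\GL_d(A/\fq)$ is a $p$-group.
\item[(ii)] Either $\fp=\infty$, in which case we put $h=0$, or $\cK$ is the product of the principal congruence subgroup of some level $\fp^h$ at $\fp$ with a subgroup away from $\fp$.
\end{enumerate}
Let $X_\cK$ be the open set of admissible points, and let $X'_\cK\subset X_\cK$ be the part where $h=0$. If $\cK$ is \emph{fine}, that is, a $p$-group modulo some prime, then $X'_\cK$ contains $\infty$ and every place prime to the level. If $N$ has two prime divisors, then $X_{\cK(N)}=X$.
\end{sbpara}

\begin{sbpara}\label{polygon}
Let $\phi$ be a Drinfeld module of rank $d$ over a field with a real valuation $w$. For nonconstant $b\in A$, write $\phi_b=b+\sum_{j=1}^{d\deg b}g_j\tau^j$, where $\tau(z)=z^q$. The \emph{$b$-polygon} is the lower convex hull of the points
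\[
(1,\min(0,w(b))),\qquad (q^j,w(g_j))\quad(1\le j\le d\deg b).
\]
Let $\rho_{b,j}$ be its slope on $[q^{j-1},q^j]$. Define $s_b=(s_0,\dots,s_{d\deg b-1})$ by
\[
s_0=\min(0,w(b))/v_\infty(b),\qquad s_j=\rho_{b,j+1}-\rho_{b,j}\quad(j\ge1).
\]
These numbers are nonnegative and independent of the coordinate on $\mathbb G_a$. We have $s_0=w(\pi)$ if $w$ has centre $\infty$ on $X$, and $s_0=0$ otherwise.
\end{sbpara}

\begin{sbpara}\label{fan}
Fix a nonconstant $T\in A$ and put $D=d\deg T$. The coefficients of $\phi_T$ define a morphism from $\cM_\cK$ to the affine toric variety
\[
J=\Spec\F_q[T,g_1,\dots,g_{D-1},g_D^{\pm1}]^{\mathbb G_m},
\]
where $g_j$ has weight $q^j-1$ (compare \cite{Po}). This morphism is affine, and it is proper by the valuative criterion and \ref{good} below. So it is finite.

The real cocharacter space of $J$ consists of the vectors $(w(T),w(g_1),\dots,w(g_D))$ modulo change of coordinate. Let $\epsilon_0,\dots,\epsilon_{D-1}$ be the classes of the first $D$ standard vectors. Let $\ell(s)$ be the vector with $w(T)=v_\infty(T)s_0$ whose points all lie on a polygon with invariants $s$. The map $\ell$ is linear. Taking convex hulls shows that every vector is uniquely of the form
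\[
\ell(s)+\sum c_i\epsilon_i,\qquad s,c\in\R^D_{\ge0},\quad s_ic_i=0.
\]
Let $\Sig$ be a finite rational cone decomposition of $\R^D_{\ge0}$. The cones
\[
\hat\sig=\ell(\sig)+\sum_{i:\ s_i|_\sig=0}\R_{\ge0}\,\epsilon_i\qquad(\sig\in\Sig)
\]
and their faces form a complete fan $\hat\Sig$. The variety $\toric(\hat\Sig)$ contains $J$ and maps to $\mathbb P^1$ by $T$. The piecewise linear functions $s_i$ define effective $\Q$-Cartier divisors $\partial_i$, whose union is the complement of $J$.

Each function $c_i$ is convex, and $\sum c_i$ is strictly convex for the fan attached to the trivial decomposition. Hence $\toric(\hat\Sig)$ is projective if $\Sig$ is a projective subdivision.
\end{sbpara}

\begin{sbpara}
We define $\oM_{\cK,\Sig}$ as the normalization of $\toric(\hat\Sig)$ in $\cM_\cK$. It is a normal scheme, proper over $X$, with $\cM_\cK$ as a dense open subscheme. It is projective if $\Sig$ is. Its boundary includes the fibre over $\infty$.
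\end{sbpara}

\begin{sbpara}
Call a morphism \emph{perfectly \'etale} if it induces an \'etale morphism of perfections. Let $Y$ be a scheme of finite type over $\F_q$ with an open subset $Y^\circ$. We call $(Y,Y^\circ)$ \emph{perfectly log regular} if, \'etale locally on $Y\otimes k$, there is a perfectly \'etale morphism to a log regular $k$-scheme $Y'$ of finite type, such that $Y^\circ$ is the inverse image of the locus where the log structure is trivial.

In the same way we define \emph{perfectly log smooth over $X$} and \emph{perfectly (relative) normal crossing}, by imposing the corresponding condition on $Y'$. In the relative notions the morphism to $Y'$ must be over $X$. The curve $X$ carries the log structure given by $\infty$.
\end{sbpara}

\subsection{Main results}

\begin{sbthm}\label{main}
Let $A$, $d$ and $\cK$ be arbitrary. There is a finite rational cone decomposition $\Sig_\cK$ of $\R^D_{\ge0}$ such that the following hold for every finite rational subdivision $\Sig$ of $\Sig_\cK$.
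\begin{enumerate}
\item[(1)] Over $X_\cK$, the pair $(\oM_{\cK,\Sig},\cM_\cK)$ is perfectly log regular.
\item[(2)] Over $X'_\cK$, it is perfectly log smooth over $X$.
\item[(3)] If $\Sig$ is regular for the lattice $\Z^D$, then it is perfectly normal crossing over $X_\cK$, and perfectly relative normal crossing over $X'_\cK\setminus\{\infty\}$.
\end{enumerate}
\end{sbthm}

Projective regular decompositions are cofinal, so (3) applies to a cofinal family of projective schemes. Perfection does not change the \'etale site, so for \'etale cohomology these behave as normal crossing compactifications.

\begin{sbthm}\label{main2}
Suppose that $A=\F_q[T]$ and $\cK=\cK(N)$ with $N$ nonconstant. Then $\Sig_\cK$ can be chosen so that (1) and (2) hold without the word ``perfectly''.
\end{sbthm}

For example, suppose that $N$ has two prime divisors. A further log blow-up \cite{Ni} then gives a regular compactification of $\cM^d_N$ with normal crossing boundary, which is projective over all of $\mathbb P^1$ and log smooth outside $N$.

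\begin{sbprop}\label{sharp}
For $A=\F_q[T]$ and $d=4$, there is a fine subgroup $\cK\supset\cK(T)$ such that no $\oM_{\cK,\Sig}$ is log regular over $A[1/T]$.
\end{sbprop}

\begin{sbpara}
The results have the following limits. We obtain $\Sig_\cK$ by a compactness argument and do not compute it. We do not claim that the local models $Y'$ can be glued. Nor do we prove representability on arbitrary log schemes. Thus for $\F_q[T]$, principal level and finite places, \cite{FKS} remains more precise.
\end{sbpara}

\subsection{Comparison with the polynomial case}

\begin{sbpara}
A normed lattice over $\F_q[T]$ has an orthogonal basis, and in \cite{FKS} such bases supply the toric coordinates. Over a general $A$, we have to enlarge the lattice to find one. This still gives toric coordinates $y_i$, but only on a finite Galois cover of the completed local ring, and the Galois group is a $p$-group. A non-principal level enlarges this group.

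The group acts triangularly: $gy_i-y_i$ is zero or a monomial in the earlier coordinates, up to a unit. It therefore still acts after we extract $p^{c_i}$-th roots of the $y_i$, with $c_1\gg c_2\gg\cdots$. Each group element then moves one coordinate far more than the others, and this makes the quotient toric. This is where perfection enters.

The place $\infty$ fits into the same argument, because we regard uniformization at $\infty$ as Tate uniformization by a module of rank zero.
\end{sbpara}

\subsection{Plan of this paper, acknowledgements}

\begin{sbpara}
Section \ref{s:rings} contains the commutative algebra, including the result on triangular actions. Section \ref{s:cones} relates the cone decompositions to torsion points. Section \ref{s:Tate} constructs the coordinates, and Section \ref{s:comp} proves the three results above.
\end{sbpara}

\begin{sbpara}
Iterated Tate uniformization and the use of poles of torsion points are ideas of Pink and Fujiwara \cite{P1}, developed in \cite{FKS}. Lemma \ref{straight} is a version with denominators of \cite[Prop.~5.2]{D}. Passing to the limit over all subdivisions follows Kato's valuative log spaces. The averaging in \ref{quot} is in the spirit of Tate's normalized traces, and the orbit products in \ref{poly} are those familiar from Nakajima's invariant theory \cite{Na}.
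\end{sbpara}

\section{Valuative rings and triangular actions}\label{s:rings}

\subsection{Frames}

\begin{sbpara}
A \emph{valuative ring} is a domain $\cO$, with fraction field $Q$, together with the following data.
\begin{enumerate}
\item[(i)] A presentation of $\cO$ as a filtered union, along local inclusions, of complete Noetherian normal local $k$-algebras with residue field $k$. We call these the \emph{stages}.
\item[(ii)] A subgroup $\cU\subset Q^\times$ containing $\cO^\times$, such that $Q^\times/\cU$ is torsion-free and $\cU\subset\cO\cup\cO^{-1}$. We call its elements \emph{monomials}.
\end{enumerate}
The group $\Gamma=\cU/\cO^\times$ is totally ordered by divisibility. Let $\ord\colon\cU\to\Gamma$ be the projection. We write $f=O(u)$ for $f\in u\cO$. The perfection of a valuative ring is again one.
\end{sbpara}

\begin{sbpara}\label{frame}
A \emph{frame} $(R_0,y)$ in $\cO$ consists of a power series ring $R_0$ over $k$, a local $k$-homomorphism from $R_0$ to a stage, and monomials $y_1,\dots,y_n$. Its \emph{dimension} is $\dim R_0+n$.

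Let $C$ range over the finitely generated cones of nonnegative elements of $\Gamma\otimes\Q$ that span the same subspace as the $\ord y_i$. These form a directed set. Put
\[
P=\{m\in\Z^n\mid\ord y^m\in C\}.
\]
Let $R_C(y)$ be the completion of $R_0[P]$ at the kernel of $R_0[P]\to\cO\to k$. It is log regular, hence a normal domain \cite{K}, and its dimension is that of the frame.

Let $\tilde R_C(y)$ be the normalization of its image in $\cO$. The \emph{ring of the frame} is $\cR=\bigcup_C\tilde R_C(y)$. It is valuative, with monomials those elements of $\Frac\cR$ that have a power in $\cR^\times y^{\Z^n}$. The inclusion $\cR\subset\cO$ is local.

The frame is \emph{free} if $R_C(y)\to\cO$ is injective for cofinally many $C$, and hence for all $C$. In that case the monomials of $\cR$ are exactly the elements of $\cR^\times y^{\Z^n}$ \cite[11.6]{K}.
\end{sbpara}

\begin{sblem}\label{degree}
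Let $(R_0,y)$ be free, and let $d_i$ be powers of $p$. Suppose that $Z_i=y_i^{d_i}(1+O(u))$ in $\cR$, for a monomial $u$ of $\cR$ of positive order. For large $C$, the map $R_C(Z)\to R_C(y)$ is injective and finite of degree $\prod d_i$.
\end{sblem}

\begin{proof}
Write $R'\to R$ for this map. Compare it with the map $R'\to R$ given by $Z_i\mapsto y_i^{d_i}$, which is finite radicial of degree $\prod d_i$. Let $\mathfrak P'$ and $\mathfrak P$ be the prime ideals generated by the non-invertible elements of the two monoids. Both maps extend $\mathfrak P'$ to the same ideal $\mathfrak A$, which has radical $\mathfrak P$. Both induce the same finite map $R'/\mathfrak P'\to R/\mathfrak P$. So our map is finite by completeness, and it is injective by dimension. For either map, the multiplicity formula \cite[VIII, \S10]{ZS} gives
\[
[R:R']\,e(\mathfrak P'R'_{\mathfrak P'})=[\kappa(\mathfrak P):\kappa(\mathfrak P')]\,e(\mathfrak AR_{\mathfrak P}).
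\]
Hence the degrees agree.
\end{proof}

\subsection{Quotients by triangular actions}

\begin{sbpara}\label{triang}
Let a group $G$ act on $\cO$ by $k$-automorphisms. Assume that it preserves $\cU$ and each stage, and that it acts on each stage through a finite quotient. Then $G$ acts trivially on $\Gamma$, since it preserves the order and has finite orbits.

A frame is \emph{triangular} if $G$ fixes the image of $R_0$, and each $gy_i-y_i$ is zero or a monomial of the ring of $(R_0,y_1,\dots,y_{i-1})$.

Suppose the frame is also free. For large $C$, each $gy_i/y_i$ is a unit of $R_C(y)$, so $G$ acts on $R_C(y)$. On the subgroup fixing $y_1,\dots,y_{i-1}$, the map $g\mapsto gy_i-y_i$ is a homomorphism. Hence $G$ acts through a finite $p$-group. The residue of $gy_i/y_i$ is a character of this group, so it equals $1$. Thus $gy_i/y_i-1$ is zero or a monomial of positive order.
\end{sbpara}

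\begin{sbthm}\label{quot}
Let $(R_0,y)$ be free and triangular. There are $G$-invariant monomials $Y_i\in y_i^{p^{e_i}}\cR^\times$, with $e_i\ge0$, such that $R_C(y)^G$ is a finite radicial extension of $R_C(Y)$ for all large $C$. If $G$ fixes $y_i$, we can take $Y_i=y_i$.
\end{sbthm}

\begin{proof}
Replace $G$ by the finite $p$-group through which it acts. Put $\beta=|G|^2$ and $\gamma=|G|^3+2$.

\emph{Step 1: roots.} For $c_1\ge\dots\ge c_n\ge0$, consider the frame $(R_0^{1/p^{c_1}},z)$ with $z_i=y_i^{1/p^{c_i}}$, in the perfection of $\cO$. It is free, and $R_C(z)$ is finite radicial over $R_C(y)$. Its ring contains the $p^{c_i}$-th roots of the ring of $(R_0,y_1,\dots,y_{i-1})$. So
\[
u_i(g):=gz_i/z_i-1=(gy_i/y_i-1)^{1/p^{c_i}}
\]
is zero or a monomial of this ring, and $G$ acts on $R_C(z)$ for large $C$. All estimates below take place in the ring of this frame.

Take the differences $c_i-c_{i+1}$ large. Then for $i\ne i'$ and nonzero $u_i(g)$, $u_{i'}(g')$,
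\begin{equation}\label{sep}
\text{one of their orders is at least $\gamma$ times the other.}
\end{equation}
Indeed, let $i<i'$ and compare the two orders before taking roots. If the first exceeds every multiple of the second, this stays true. Otherwise, division by $p^{c_i}$ and $p^{c_{i'}}$ makes the first as small a fraction of the second as we wish.

\emph{Step 2: a filtration.} Let $\delta_1>\dots>\delta_f$ be the values of $\min_i\ord u_i(g)$ for $g\neq1$, and choose monomials $t_j$ of order $\delta_j$. Put $H_0=1$ and
\[
H_j=\{g\mid u_i(g)=O(t_j)\text{ for all }i\}.
\]
These are subgroups, because $1+u_i(gg')=(1+u_i(g))\,g(1+u_i(g'))$, and $H_f=G$. By \eqref{sep}, there is an index $l_j$ such that
\[
\ord u_{l_j}(g)=\delta_j\quad(g\in H_j\setminus H_{j-1}),\qquad
u_i(g)=O(t_j^\gamma)\quad(g\in H_j,\ i\ne l_j).
\]

\emph{Step 3: elements of trace one.} For each coset $\omega\in H_j/H_{j-1}$, put $f_\omega(x)=\prod_{g\in\omega}(x-gz_{l_j})$. These polynomials are pairwise coprime. Let $E(x)$ be the polynomial of degree less than $|H_j|$ that is $1$ modulo $f_{H_{j-1}}$ and $0$ modulo the other $f_\omega$. By uniqueness, $E$ is $H_{j-1}$-invariant and $\sum_{g\in H_j/H_{j-1}}gE=1$.

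After rescaling $x$ by $z_{l_j}$, the $f_\omega$ become monic with integral coefficients. The resultant of $f_{H_{j-1}}$ with the product of the others is then a unit times a power of $t_j$, with exponent at most $\beta$. So $\alpha_j=E(0)$ is $H_{j-1}$-invariant, and
\[
\sum_{g\in H_j/H_{j-1}}g\alpha_j=1,\qquad \alpha_j=O(t_j^{-\beta}).
\]

\emph{Step 4: invariants.} Put $Z_{i,0}=z_i$. With $g$ running over $H_j/H_{j-1}$, define
\[
Z_{i,j}=\prod_g gZ_{i,j-1}\quad(i=l_j),\qquad
Z_{i,j}=\sum_g g(\alpha_jZ_{i,j-1})\quad(i\ne l_j).
\]
These are $H_j$-invariant. Let $d_{i,j}$ be the product of the indices $[H_{j'}:H_{j'-1}]$ over all $j'\le j$ with $l_{j'}=i$. We claim that
\[
Z_{i,j}/z_i^{d_{i,j}}-1\in\bigl(u_i(g)\mid g\in H_j\bigr)+\bigl(t_j^{\gamma-j\beta}\bigr).
\]
The ideals on the right are $G$-stable and increase with $j$. So the inductive step is clear for $i=l_j$. For $i\ne l_j$, Step 2 and the claim for $j-1$ give
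\[
gZ_{i,j-1}=z_i^{d_{i,j}}\bigl(1+O(t_j^{\gamma-(j-1)\beta})\bigr)\qquad(g\in H_j),
\]
and Step 3 then gives the claim for $j$.

Put $Z_i=Z_{i,f}$. We have $\gamma>f\beta$ and $\prod_id_{i,f}=|G|$. By \ref{degree}, $R_C(z)$ has degree $|G|$ over the normal subring $R_C(Z)$, which consists of invariants. Hence $R_C(Z)=R_C(z)^G$, and this ring is finite radicial over $R_C(y)^G$. If $G$ fixes $y_i$, then $Z_i=z_i$, and we take $Y_i=y_i$. For the other $i$ we take $Y_i=Z_i^{p^{c_1}}$.
\end{proof}

\subsection{Algebraization}

\begin{sblem}\label{approx}
Let $B$ be the henselized local ring of a normal $k$-variety at a closed point. Let $P$ be a torsion-free fs monoid and $\alpha\colon k[P\oplus\N^r]\to\hat B$ a $k$-homomorphism. Let $R$ be the completion of the source at the corresponding point. Assume that
\begin{enumerate}
\item[(i)] $\dim R=\dim B$, and the image of $R$ contains $\hat B^{p^m}$;
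\item[(ii)] every element of $\alpha(P)$ has a power in $\hat B^\times\cdot B$.
\end{enumerate}
Then there is $\alpha'\colon k[P\oplus\N^r]\to B$ that defines a perfectly \'etale morphism on an \'etale neighbourhood, and an \'etale one if $m=0$. It agrees with $\alpha$ on $P$ up to units, and it can be made to agree exactly on any given finite subset of $\alpha^{-1}(B)$.
\end{sblem}

\begin{proof}
Let $x=(x_i)$ be the images under $\alpha$ of generators of the relevant maximal ideal of $k[P\oplus\N^r]$. Let $f_j$ generate the maximal ideal of $B$. The inclusion in (i) holds if and only if $x$ generates the maximal ideal of the complete local ring $\hat B^{p^m}[x]$. This amounts to finitely many relations
\[
f_j^{p^m}=\sum_{\nu\ne0}c_{j,\nu}^{p^m}x^\nu\qquad(c_{j,\nu}\in\hat B).
\]
Add the relations of $P$, the relations in (ii) for generators of $P$, and the prescribed values. We get a finite polynomial system over $B$, whose unknowns are the images of the generators, the $c_{j,\nu}$ and some units. By Artin approximation \cite[Thm.~1.10]{Ar}, it has a solution in $B$ with the same residues.

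The resulting $\alpha'$ satisfies (i), so it makes $R\to\hat B$ finite and injective. Hence $B$ is finite over the henselization $R^h$ of the source, and $B^{p^m}\subset R^h$ by faithful flatness. These properties spread out to \'etale neighbourhoods.
\end{proof}

\section{Cone decompositions and torsion points}\label{s:cones}

\subsection{Comparison of polygons}

\begin{sbpara}\label{good}
Over a valuation ring containing the image of $A$, a Drinfeld module acquires stable reduction after a finite extension \cite[Prop.~7.1]{D}, \cite[2.2.3]{FKS}. That is, in a suitable coordinate it is integral and reduces to a Drinfeld module of some rank $r\ge1$.

We will use the following consequence. Let $\phi$ be defined over the fraction field of a normal domain $B$ over $A$. Suppose that $\phi_b$ has coefficients in $B$ and invertible leading coefficient, for one nonconstant $b$. Then $\phi$ is a Drinfeld module over $B$, as one checks on the valuation rings containing $B$. Level structures over $\Frac B$ then extend to $B$ \cite[2.6.2]{FKS}.
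\end{sbpara}

\begin{sbprop}\label{PL}
Let $b,c\in A$ be nonconstant. The vectors $s_b$ of all Drinfeld modules of rank $d$ over real valued fields form a finite union of rational cones. These can be chosen so that on each of them, every $\rho_{c,j}-\rho_{b,1}$ is a linear form in $s_b$ with coefficients in $\Z[1/p]$.
\end{sbprop}

\begin{proof}
Extend the field and choose a coordinate with $\rho_{b,1}=0$. If $s_0=0$, this is a stable coordinate, and the rank $r$ of the reduction can be read from $s_b$. With $g_j$ the coefficients of $\phi_c$, put
\[
\Phi_c(x)=\max\Bigl(x-\min(0,w(c)),\ \max_j\,(q^jx-w(g_j))\Bigr).
\]
This is an increasing piecewise linear bijection of $\R$. Its slopes are powers of $q$, its breaks are the $\rho_{c,j}$, and it carries the same information as the $c$-polygon.

Let $I=[0,\infty)$ if $s_0=0$, and let $I=\R$ otherwise. Outside $I$, $\Phi_c$ is the identity. On $I$ it describes the action of $\phi_c$ on logarithmic radii of discs, so it commutes with $\Phi_b$. Near the left end of $I$ it equals
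\[
\Psi_c(x)=q^{r\deg c}x\quad(s_0=0),\qquad \Psi_c(x)=x-v_\infty(c)s_0\quad(s_0>0).
\]
The iterates $\Phi_b^{-n}(x)$ tend to that end. So on any part of $I$ that is bounded above, $\Phi_c=\Phi_b^n\Psi_c\Phi_b^{-n}$ for large $n$. Hence the $\rho_{c,j}$ are determined by $s_b$, and they lie in the $\Z[1/p]$-span of its entries.

By Bieri and Groves \cite{BG}, the real valuation vectors of finitely many invertible functions on an $\F_q$-variety form a finite union of rational cones. Apply this to the nonzero coefficients of $\phi_b$ and $\phi_c$, on the strata of the finite type scheme of Drinfeld modules with a coordinate. It follows that the vectors $(s_b,(\rho_{c,j}-\rho_{b,1})_j)$ form a finite union of rational cones. By the previous paragraph, each cone is the graph of a linear map. Evaluation at a point lying in no proper rational subspace of the span of its domain shows that the coefficients can be taken in $\Z[1/p]$.
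\end{proof}

\subsection{Monomial Drinfeld modules}

\begin{sbpara}\label{mono}
Say that a valuative ring $\cO$ is \emph{over $X$} if it comes with a dominant morphism $\Spec\cO\to X$, sending the closed point to $\fp$ say, and if $\pi$ is a monomial when $\fp=\infty$. Put $S=A\setminus\fp$ if $\fp\ne\infty$, and $S=A\setminus\{0\}$ otherwise. The elements of $S$ are monomials.

A Drinfeld module $\phi$ over $Q$ is \emph{monomial} if the following holds for some nonconstant $b$. There is a stage $B$, with $\phi$ defined over $\Frac B$, and there are $\mu_{b,j}\in(\Frac B)^\times\otimes\Q$ with ratios in $\cU\otimes\Q$, such that
\[
\rho_{b,j}=-w(\mu_{b,j})
\]
for every real valuation $w$ of $\Frac B$ that is nonnegative on $B$.

For example, this holds if for some nonconstant $a\in S$ the nonzero roots of $\phi_a$ lie in $Q$ and have monomial ratios.
\end{sbpara}

\begin{sbprop}\label{tors}
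Let $\phi$ be monomial.
\begin{enumerate}
\item[(1)] The condition in \ref{mono} holds for every nonconstant $b$. Let $\Gamma_\phi\subset\Gamma\otimes\Q$ be the $\Z[1/p]$-span of the orders of the $\mu_{b,j}/\mu_{b,1}$, together with $\ord\pi$ if $\fp=\infty$. Then $\Gamma_\phi$ is independent of $b$, and it contains the orders of all $\mu_{c,j}/\mu_{b,1}$.
\item[(2)] If $\mu_{b,j}/\mu_{b,j+1}$ has positive order, then $(q^j,w(g_j))$ lies on the $b$-polygon for every $w$ as in \ref{mono}.
\item[(3)] Let $z\in Q$ be a nonzero root of $\phi_b$. Either $z$ is a unit multiple of some $\mu_{b,j}$, or $b\notin S$ and $z/\mu_{b,1}$ is integral. If $\fp\ne\infty$, then $\mu_{b,1}$ is independent of $b$ up to units.
\end{enumerate}
\end{sbprop}

\begin{proof}
(1) Consider the finitely many linear forms that define the cones in \ref{PL}. The value of each on $s_b$ is $w$ of a fixed element of $\cU\otimes\Q$. Enlarge $B$ so that each of these elements or its inverse is integral over $B$. Let $w_0$ dominate $B$. A cone that contains $s_b(w_0)$ then contains every $s_b(w)$, and \ref{PL} applies.

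(2), (3) Pass to a finite normal extension $B'$ of a sufficiently large stage, over whose fraction field the $\mu_{b,j}$ are defined. The height of the polygon at $q^j$ is $w(\kappa_j)$ for a fixed element $\kappa_j$. By normality, $g_j/\kappa_j\in B'$. This quotient is a unit when $q^j$ is a vertex for a valuation $w_0$ dominating $B'$. That proves (2).

It also shows that $\phi_b(\mu_{b,j}x)$ is a scalar multiple of a polynomial over $B'$ with an invertible coefficient. So $z/\mu_{b,j}$ or its inverse lies in $B'$ \cite[Thm.~67]{Ka}. If $w_0(z)=w_0(\mu_{b,j})$ for some $j$, we are in the first case. Otherwise $w_0(b)>0$ and $w_0(z)>w_0(\mu_{b,1})$, and we are in the second. Finally, when $s_0=0$, the equation $\rho_{b,1}=0$ characterizes stable coordinates, whatever $b$ is.
\end{proof}

\section{Tate uniformizations over valuative rings}\label{s:Tate}

\subsection{Statement}

\begin{sbpara}\label{setting}
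Let $\cO$ be a valuative ring over $X$, and let $G$ act on it over $X$ as in \ref{triang}. Fix a maximal ideal $\fq\ne\fp$ of $A$ and an integer $h\ge0$. If $\fp=\infty$, take $h=0$ and read $\fp^h$ as $A$. A \emph{level} is an ideal $N=a\fp^h$ with $a\in S\cap\fq$.

We consider Drinfeld modules $\phi$ over $Q$ with the following properties.
\begin{enumerate}
\item[(a)] $\phi$ is monomial, and its coefficients are $G$-invariant.
\item[(b)] The union $V$ of the $\phi[N]$ over all levels is contained in $Q$.
\item[(c)] $G$ acts trivially on $\phi[\fp^h]$, and through a $p$-group on $\phi[\fq]$.
\end{enumerate}
\end{sbpara}

\begin{sbthm}\label{Tate}
Let $\phi$ be as in \ref{setting}, of rank $d$, and let $N=a\fp^h$ be a level. After a $G$-invariant change of coordinate, there is a triangular frame $(R_0,y)$ of dimension $d$, with ring $\cR$ over $X$, such that the following hold.
\begin{enumerate}
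\item[(1)] $\Frac\cR$ contains $\phi[N]$ and the coefficients of $\phi$. The nonzero elements of $\phi[a]$ are monomials of $\cR$.
\item[(2)] The orders of these elements and of the $y_i$ lie in $\Gamma_\phi$.
\item[(3)] If $\fp=\infty$, then $R_0=k$ and $y_1=\pi$. Otherwise, $R_0$ is a completed local ring of $\cM^{r}_{N'}\otimes k$, for some $r\le d$ and some level $N'$.
\end{enumerate}
\end{sbthm}

The proof is by induction on $d$ and ends in \ref{finish}.

\begin{sbpara}\label{start}
By (c), $G$ fixes a nonzero point of $\phi[\fq]$. Use the coordinate in which this point is $1$. By \ref{tors}, the nonzero $S$-torsion points are then monomials. Let $z_0$ and $z_1$ be nonzero elements of $\phi[a]$ of greatest and least order, and put
\[
t=a^{-1}z_0/z_1\in\cO .
\]
We have
\begin{equation}\label{prod}
\phi_a(x)=ax\prod_{0\ne z\in\phi[a]}(1-x/z).
\end{equation}
So by \ref{good}, $\phi$ is a Drinfeld module over $\cO[1/t]$, and $V\subset\cO[1/t]$.

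Suppose that $t$ is a unit. A basis of $\phi[N]$ gives a morphism $\Spec\cO\to\cM^d_N\otimes k$. Let $R_0$ be the completed local ring at the image of the closed point. The elements of $\phi[a]$ have distinct residues in $k$, so $G$ fixes them. By (c), it therefore fixes the image of $R_0$. Thus $R_0$, with no $y_i$, is the required frame.

From now on, assume that $t$ is not a unit. Call a monomial \emph{negligible} if every integer multiple of its order is less than $\ord t$.
\end{sbpara}

\subsection{Construction of the exponential}

\begin{sbpara}\label{points}
If $a$ is negligible, let $q^m-1$ be the number of nonzero $z\in\phi[a]$ with $z_0/z$ negligible. Otherwise put $m=0$. We will use two kinds of valued points.

\emph{The special point.} Choose a valuation ring $\mathcal V$ of $Q$ dominating $\cO$. Localize it at $\sqrt{t\mathcal V}$ and divide by $\bigcap_jt^j\mathcal V$. This gives a homomorphism $z\mapsto\bar z$ from $\cO[1/t]$ to a complete algebraically closed valued field $\bK$. It maps $\cO$ into the unit disc. A monomial in $\cO$ has absolute value $1$ if and only if it is negligible.

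\emph{Generic points.} Let $\mu$ be the product of the negligible elements among $a^{-1}$ and the $z_0/z$. In any large stage $B$, the element $t$ divides no power of $\mu$. So some prime of height one contains $t$ but not $\mu$. This prime defines a discrete valuation of $\Frac B$.

At either kind of point, the negligible elements among $a^{-1}$ and the $z_0/z$ have absolute value $1$, and the others have absolute value less than $1$. So there $\phi$ is the quotient of a module of rank $r=m/\deg a$ by a lattice of rank $n=d-r\ge1$. For $m>0$, this module has good reduction in the coordinate with $z_0=1$ (\cite[\S7]{D}, \cite[2.3.5]{FKS}). For $m=0$, it is $\mathbb G_a$ with the scalar action of $A$ \cite[\S3]{D}.
\end{sbpara}

\begin{sbpara}
If $r=0$, put $\rho=tz_0$. If $r>0$, let $\rho$ be an $a$-power torsion point such that $|\bar z_0|<|\bar\rho|<|\bar z|$ for all $z\in\phi[a]$ with $|\bar z|>|\bar z_0|$. Such a point is obtained by dividing a nonzero lattice element at the special point by a high power of $a$.

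By \eqref{prod}, there are a stage $B$, a monomial $\Delta$ and a non-negligible monomial $t_0\in B$ such that
\[
\rho^{-1}\phi_a\rho=\Delta H,\qquad H\in\tau^m+t_0B\{\tau\},\qquad \Delta^{-1}\in t_0B .
\]
The elements $\rho$, $\Delta$ and $t_0$ are units of $\cO[1/t]$. Let $\mathcal A$ be the $t_0$-adic completion of $B\{\tau\}$.
\end{sbpara}

\begin{sblem}\label{straight}
There is a unique $E\in1+t_0\mathcal A\tau$ such that, for $e=(\rho\Delta)E(\rho\Delta)^{-1}$, the series $e^{-1}\phi_ae$ is a polynomial of degree $m$ in $\tau$.
\end{sblem}

\begin{proof}
Every element of $\tau^m+t_0\mathcal A$ factors uniquely as $E'H'$, where $E'\in1+t_0\mathcal A\tau$ and $H'\equiv\tau^m$ is a polynomial of degree $m$. The same holds modulo each power of $t_0$. This follows by successive approximation from the decomposition $\mathcal A=\mathcal A\tau^{m+1}\oplus\bigoplus_{i\le m}B\tau^i$.

The condition on $E$ says that $E$ is the first factor of $H\Delta E\Delta^{-1}$. Conjugation by $\Delta$ multiplies the coefficient of $\tau^i$ by $\Delta^{1-q^i}$, which lies in $t_0B$ for $i\ge1$. So the map sending $E$ to this first factor is a $t_0$-adic contraction, and it has a unique fixed point.
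\end{proof}

\begin{sbpara}\label{psi}
By uniqueness, $e$ is $G$-invariant. It is an additive bijection of $\rho\Delta\cO$ that multiplies each element by a unit. Put $\psi_b=e^{-1}\phi_be$ for $b\in A$.

At each point in \ref{points}, $(\psi,e)$ is the uniformization described there. For $r>0$, this is the uniqueness in \cite[Prop.~5.2]{D}. For $r=0$, the equation $\phi_ae=ea$ determines $e$ formally.

Using a generic point, we see that $\psi$ is a Drinfeld module of rank $r$ over $Q$ if $r>0$, and that $\psi_b=b$ if $r=0$. For $r>0$ we have $\psi[a]=e^{-1}(\phi[a]\cap\rho\cO)$. Hence $\psi$ is monomial, $\Gamma_\psi\subset\Gamma_\phi$, and monomials with order in $\Gamma_\psi$ are negligible.

Let $\Delta_b$ be the leading coefficient of $\psi_b$. The relation $\psi_a\psi_b=\psi_b\psi_a$ shows that $\Delta_b$ is a monomial whose order depends only on $\deg b$. By \ref{good}, in the coordinate with $z_0=1$, the coefficients of $\psi_b$ have negligible denominators and $\Delta_b$ is negligible. Consequently, if $z\in\cO[1/t]$ is a monomial with $|\bar z|>|\bar z_0|$, the leading term of $\psi_b(z)$ strictly divides the other terms, and
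\begin{equation}\label{lead}
\psi_b(z)\in\Delta_b\,z^{q^{r\deg b}}\,\cO^\times .
\end{equation}
For $r=0$, the assertion about $\ord\Delta_b$ and formula \eqref{lead} hold trivially, for all $z$.
\end{sbpara}

\subsection{The lattice}

\begin{sbpara}\label{cover}
Let $\La=\ker\bar e\subset\bK$, and put
\[
\tilde V=\{(x,v)\in\bK\times V\mid\bar e(x)=\bar v\},
\]
with $A$ acting through $\bar\psi$ and $\phi$. The projection $\pr\colon\tilde V\to V$ is surjective with kernel $\La$. The module $\tilde V$ is $S$-divisible, because $S$-torsion specializes bijectively. Put $W=F\otimes_A\La=F\otimes_A\tilde V$.

For any level $N'$, put $\tilde V_{N'}=\pr^{-1}\phi[N']$. The module $\phi[N']$ surjects onto $\bar\phi[N'](\bK)$, which surjects onto $N'^{-1}\La/\La$. So $\tilde V_{N'}$ has image $N'^{-1}\La$ in $W$, and its torsion submodule is free of rank $r$ over $A/N'$.

Call $(x,v)$ \emph{small} if $|x|<|\bar\rho|$. The small elements form a subgroup that contains the torsion. Any element becomes small after division by a high power of $a$.
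\end{sbpara}

\begin{sblem}\label{lift}
There is an injective $A$-linear map $\lambda\colon\tilde V\to(\cO[1/t],\psi)$ that lifts the first projection and satisfies $\lambda(x,v)=e^{-1}(v)$ for small $(x,v)$. It sends non-torsion elements to monomials.
\end{sblem}

\begin{proof}
If $(x,v)$ is small, then $|\bar v|=|x|$. By \ref{tors}(3), $v$ is zero, a monomial, or (only when $r>0$) a multiple of $z_0$. Hence $v\in\rho\cO$, so $\lambda$ is defined and additive on small elements.

Suppose that $b(x,v)$ is also small. Then every term of $\psi_b(e^{-1}v)$ lies in $\rho\cO$. This follows from \eqref{lead} if $r=0$ or $|\bar v|>|\bar z_0|$, and otherwise from the bound on denominators in \ref{psi}. So the identity $e\psi_b=\phi_be$ can be evaluated at $e^{-1}v$, giving $\lambda(b(x,v))=\psi_b\lambda(x,v)$.

It follows that $\lambda(a^j\xi)=\psi_{a^j}\lambda(\xi)$, for small $\xi$, gives a well-defined $A$-linear extension. Non-torsion elements go to monomials by \eqref{lead}. Finally, $\lambda$ is injective on the torsion because $\pr$ is.
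\end{proof}

We identify $\tilde V$ with its image, which is the $A$-module generated by $e^{-1}(v)$ for $v\in V$ with $|\bar v|<|\bar\rho|$. It is $G$-stable, and $\pr$ is equivariant. By \ref{cover}, its torsion submodule is $\bigcup_{N'}\psi[N']$. So if $r>0$, then $\psi$ satisfies \ref{setting}.

\begin{sblem}\label{norm}
\begin{enumerate}
\item[(1)] There is a norm on $W\otimes_FF_\infty$ such that, for non-torsion $x,x'\in\tilde V$, we have $\|x\|\le\|x'\|$ if and only if $\ord x\ge\ord x'$.
\item[(2)] There is a complete flag $(W_i)$ in $W$ with $(g-1)W_i\subset W_{i-1}$ for all $g\in G$.
\end{enumerate}
\end{sblem}

\begin{proof}
(1) The order of a non-torsion element depends only on its image in $W$. By \eqref{lead}, comparison of orders extends to a total preorder on $W$ that is invariant under $F^\times$. It compares $bx$ with $b'x$ as $\deg b$ compares with $\deg b'$. So its balls are totally ordered $\cO_{X,\infty}$-submodules, and $F^\times$ permutes them.

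The absolute values $|\bar x|$ order $W$ as a norm on $W\otimes F_\infty$ does. For $r>0$ this is \cite[2.8.21]{FKS}, and for $r=0$ it follows from the discreteness of $\La$. Each of our nonzero balls lies between two balls of that norm. Hence our balls form a periodic chain of lattices, and such a chain is the set of balls of a norm.

(2) The group $G$ preserves $\La$ and the preorder, so it acts on $\La$ through a finite group. By \ref{setting}(c), its image on $\fq^{-1}\La/\La$ is a $p$-group. The kernel of reduction modulo $\fq$ lies in a pro-$p$ group. So $G$ acts on $W$ through a finite $p$-group, and the flag exists.
\end{proof}

\subsection{Iterated Tate uniformization}

\begin{sbpara}\label{basis}
By Gram--Schmidt, $W\otimes F_\infty$ has orthogonal bases adapted to the flag, and they form an open set. By weak approximation, we can choose $x_1,\dots,x_n\in\tilde V$ that give such a basis and, if $\fp\ne\infty$, also give a basis of the localization $\fp^{-h}\La_\fp$.

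Divide all the $x_i$ by elements of $S$ so that $N^{-1}\La\subset\sum Ax_i$ in $W$. Then, for $i=n,\dots,2$ in turn, divide $x_1,\dots,x_{i-1}$ further so that $(g-1)x_i\in\sum_{j<i}Ax_j$ in $W$ for all $g$. Since $G$-orbits are finite, there is a level $N'=a'\fp^h\subset N$ such that
\begin{equation}\label{incl}
\tilde V_N\subset M:=\psi[N']\oplus\bigoplus_iAx_i,\qquad
(g-1)x_i\in\psi[N']\oplus\bigoplus_{j<i}Ax_j .
\end{equation}

If $r>0$, apply the induction hypothesis to $\psi$ and $N'$. Pass to the coordinate that it provides, and append $x_1,\dots,x_n$ to its frame. If $r=0$, then $G$ fixes $x_1$. Pass to the coordinate with $x_1=1$, and take the frame $(k;\pi,x_2,\dots,x_n)$.

In both cases we obtain a frame of dimension $d$ that satisfies \ref{Tate}(3). Each $x_i$ is $\psi_{a^j}(e^{-1}v)$ for some $j$ and some $v\in V$. So \ref{Tate}(2) follows from \ref{tors} and \eqref{lead}. Let $\cR$ be the ring of this frame.
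\end{sbpara}

\begin{sblem}\label{conv}
\begin{enumerate}
\item[(1)] The non-torsion elements of $M$ are monomials of $\cR$, and the frame is triangular.
\item[(2)] There are a stage $\tilde R_C$ of $\cR$, a monomial $\mu$ of $\cR$ and a non-negligible monomial $t_1\in\tilde R_C$ such that $\mu/x\in\tilde R_C$ for almost all $x\in M$, and $\mu/x$ tends to zero $t_1$-adically.
\end{enumerate}
\end{sblem}

\begin{proof}
(1) For $r>0$, apply \ref{good} in the ring of the frame of $\psi$, whose monomials are negligible. This shows that \eqref{lead} holds for $z=x_i$ with a unit of $\cR$. For $r=0$ this is clear.

Let $x=v+\sum\psi_{b_i}(x_i)\in M$ be non-torsion. In $\cR$, every summand is divisible by the $\psi_{b_i}(x_i)$ of least order. By orthogonality, $x$ has the same order as that summand. Since $\cR\subset\cO$ is local, $x$ is a monomial of $\cR$.

The same argument applies to a frame truncated before $x_i$. By \eqref{incl}, it treats $(g-1)x_i$ unless that element is torsion. If it is torsion, then it lies in $\psi[a']$, because $G$ fixes $\phi[\fp^h]$. In that case the induction hypothesis applies.

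(2) Let $\Xi$ be a finite set of representatives for $M/aM$. Choose $\mu$ with $|\bar\mu|$ large, and then choose $t_1$ and $C$, so that
\[
\mu/z\in\tilde R_C\quad\Longrightarrow\quad z/(\psi_a(z)+\xi)\in t_1\tilde R_C\qquad(\xi\in\Xi).
\]
This is possible because the leading term of $\psi_a$ dominates. When $r=0$, we use here that $a^{-1}$ is not negligible.

If $|\bar x|$ is large, then $x=\psi_a(x')+\xi$ with $x'\in M$ and $|\bar\mu|<|\bar x'|<|\bar x|$. Only finitely many $x\in M$ have bounded absolute value. After enlarging $C$ to accommodate these, we conclude by induction on $|\bar x|$.
\end{proof}

\begin{sbpara}\label{finish}
By \ref{conv}, the product
\[
e_\La(z)=z\prod_{0\ne x\in\La}(1-z/x)
\]
has coefficients in $\Frac\cR\cap\cO[1/t]$, and it converges in $\Frac\cR$ at each $z\in M$. We claim that $e=e_\La$.

Work at a generic point of a large stage. There $e$ is entire, and its kernel is a lattice of rank $n$. This kernel contains $\La$, because $e\psi_{a^j}=\phi_{a^j}e$, and $\La$ also has rank $n$. So $e=fe_\La$ for an additive polynomial $f$, and $\phi'_a=e_\La\psi_ae_\La^{-1}$ is a polynomial of the same degree as $\phi_a$. Both $f$ and $\phi'_a$ have coefficients in $\cO[1/t]$, and $f\phi'_a=\phi_af$.

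At the special point we have $\bar e_\La=\bar e$. So the leading coefficients of both $\phi'_a$ and $\phi_a$ are nonzero there. Comparing leading coefficients in $f\phi'_a=\phi_af$, we find that the leading coefficient of $f$ is also nonzero there. As $\bar f$ is the identity, so is $f$. This proves the claim.

It follows that $\phi_b=e_\La\psi_be_\La^{-1}$ and $\phi[N]=e_\La(\tilde V_N)$ are defined over $\Frac\cR$. Suppose that $\pr(z)$ is a nonzero element of $\phi[a]$. Then each $z-x$ with $x\in\La$ is either non-torsion or a nonzero element of $\psi[a]$. So every factor of $e_\La(z)$ is a monomial of $\cR$, and the tail of the product is a unit. This gives \ref{Tate}(1) and completes the proof of Theorem \ref{Tate}. \qed
\end{sbpara}

\section{Compactifications}\label{s:comp}

In this section all schemes are base changed to $k$.

\subsection{Completed local rings}

\begin{sbpara}\label{limit}
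Let $\xi=(\xi_\Sig)$ be a compatible system of $k$-points of the $\oM_{\cK,\Sig}$, lying over an admissible place $\fp$. Take $\fq$ and $h$ as in the definition of admissibility, and fix a level $N$ with $\cK(N)\subset\cK$. Lift $\xi$ compatibly to all $\oM_{\cK(N'),\Sig}$, for levels $N'\subset N$. Let $B_\Sig$ and $B_{N',\Sig}$ be the completed local rings at these points. Let $G\subset\cK$ be the stabilizer of the lifted system.

Fix $N'$. The stabilizers of its points in $\cK/\cK(N')$ decrease as $\Sig$ is refined, and they eventually equal the image of $G$. So $B_\Sig=B_{N',\Sig}^G$ for fine $\Sig$.

Put $\cO=\bigcup B_{N',\Sig}$. Declare an element to be a monomial if its divisor on some stage is a rational combination of the $\partial_i$. We may cut $\Sig$ by any rational hyperplane, so $\cO$ is a valuative ring over $X$.

Let $\sig\in\Sig$ be the smallest cone such that $\xi_\Sig$ lies over $\toric(\hat\sig)$. For fine $\Sig$ we have $\Gamma\otimes\Q=\Q^D/\sig^\perp$, and the dual cones $\sig^\vee\subset\Gamma\otimes\Q$ exhaust the nonnegative elements.

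The universal Drinfeld module $\phi$ is monomial, because the slopes of the $T$-polygon are linear on $\hat\sig$. Moreover, $\Gamma_\phi$ is the image of $\Z[1/p]^D$. In the coordinate given by a $\cK$-invariant nonzero $\fq$-torsion point, $\phi$ satisfies \ref{setting}. Let $(R_0,y)$ be a frame as in \ref{Tate}.
\end{sbpara}

\begin{sbprop}\label{sandwich}
The frame is free, and the $\ord y_i$ generate $\Gamma_\phi$ over $\Z[1/p]$. For fine $\Sig$ and $C=\sig^\vee$, we have $B_\Sig=R_C(y)^G$.
\end{sbprop}

\begin{proof}
Choose $N'$ so that the frame is defined at level $N'$. For fine $\Sig$, normality gives $\tilde R_C(y)\subset B_{N',\Sig}$.

By \ref{Tate}(1), $\phi$ is monomial over $\cR$. Apply \ref{tors} over $\cR$ with $b=T$. For large $C$, and for every real valuation $w$ that is nonnegative on $\tilde R_C(y)$, part (1) gives $s_T(w)\in\sig$. Part (2) gives $c_i(w)=0$ whenever $s_i|_\sig\ne0$; the case $i=0$ is immediate. So the characters that are regular on $\toric(\hat\sig)$ lie in $\tilde R_C(y)$.

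Together with the level structure, this defines a morphism $\Spec\tilde R_C(y)\to\oM_{\cK(N),\Sig}$. Hence
\[
B_{N,\Sig}\subset\tilde R_C(y)\subset B_{N',\Sig}.
\]
Thus $\tilde R_C(y)$ has dimension $d$. Since $R_C(y)$ is a normal domain of dimension $d$, the two rings are equal. This proves freeness, and taking invariants gives $B_\Sig=R_C(y)^G$.

Finally, $\Gamma_\phi$ is generated by orders of monomials of $\cR$. These lie in the span of the $\ord y_i$ by \ref{frame}. The reverse inclusion is \ref{Tate}(2).
\end{proof}

\begin{sbprop}\label{poly}
Suppose that $A=\F_q[T]$ and $\cK=\cK(N)$. The frame can be chosen so that $B_\Sig=R_C(Y)$ for fine $\Sig$. Here $Y_i\in y_i^{p^{e_i}}\cR^\times$, and $Y_1=\pi$ if $\fp=\infty$.
\end{sbprop}

\begin{proof}
At each step \ref{basis}, the lattice $\La$ has an orthogonal $A$-basis $l_1,\dots,l_n$ with nondecreasing norms \cite[2.9.1]{FKS}. Writing $N$ also for a generator of the ideal, choose $x_i\in\tilde V_N$ with $Nx_i=l_i$.

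Since $G$ fixes $\phi[N]$, we have $(g-1)x_i\in\La$. This element has norm at most $\|x_i\|<\|l_i\|$, so it lies in $\sum_{j<i}Al_j$. Thus \eqref{incl} holds with $N'=N$ and $M=\tilde V_N$, and we may use these $x_i$. By \ref{triang}, $(g-1)x_i$ lies in the finite $G$-stable group
\[
\La_i=\{l\in\La\mid\|l\|<\|x_i\|\}.
\]

Conversely, consider any substitution $x_i\mapsto x_i+l^{(i)}$ with $l^{(i)}\in\La_i$, made at all steps simultaneously. By \ref{degree}, it defines an automorphism of $R_C(y)$. We show that it fixes $\phi$ and $\phi[N]$. By induction on the steps, it fixes $\psi$ and $\psi[N]$. So it acts $A$-linearly on $\tilde V_N$, preserves $\La$, and is trivial modulo $\La$. It therefore fixes $e_\La$, and hence $\phi$ and $\phi[N]$.

This automorphism thus fixes $B_\Sig=R_C(y)^G$, so it comes from $G$. Hence the image of $G$ has order $\prod|\La_i|$, the product being over all steps. By \ref{degree}, the invariants $\prod_{l\in\La_i}(x_i+l)$, together with $\pi$ if $\fp=\infty$, can be taken as the $Y_i$.
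\end{proof}

\subsection{Proof of the main theorems}

\begin{sbpara}\label{chart}
A \emph{chart} of $\oM_{\cK,\Sig}$ consists of a cone $\sig\in\Sig$, a scheme $U$ \'etale over $\oM_{\cK,\Sig}$ and lying over $\toric(\hat\sig)$, and a perfectly \'etale morphism
\[
U\to\Spec k[P]\times\bA^r
\]
of the following form. There are a lattice $L$ and a homomorphism $L\to\Q^D/\sig^\perp$ that maps $L[1/p]$ onto the image of $\Z[1/p]^D$. The monoid $P$ is the inverse image of $\sig^\vee$. The divisor on $U$ of an element of $L$ with image $(b_i)$ is $\sum b_i\partial_i$.

A chart is \emph{of type $1$} if one coordinate of $\bA^r$ is the pullback of a function on $X$ that is \'etale on the image of $U$. It is \emph{of type $\infty$} if $\pi$ is \'etale on that image and is given by an element of $P$ that belongs to a basis of $L$.

Charts, and their types, persist under subdivision. Indeed, let $\sig'\subset\sig$ be a cone of the subdivision, and let $P'\subset L$ be the inverse image of its dual. The corresponding piece of the new compactification over $U$ is the normalization of the closure of the interior in $U\otimes_{k[P]}k[P']$. The perfection of the latter scheme is \'etale over the perfection of a toric variety. So its interior is dense and the normalization is a universal homeomorphism. If the original chart is \'etale, the normalization is an isomorphism.
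\end{sbpara}

\begin{sbpara}\label{exist}
Let $\xi$ be as in \ref{limit}. By \ref{sandwich} and \ref{quot}, $B_\Sig$ is finite radicial over $R_C(Y)$ for fine $\Sig$, and the $\ord Y_i$ generate $\Gamma_\phi$ over $\Z[1/p]$. So by \ref{approx}, $\xi_\Sig$ lies in a chart.

If $\fp=\infty$, then $Y_1=\pi$, and we can take the chart to be of type $\infty$. If $\fp\ne\infty$ and $h=0$, then $\cM^r_{N'}$ is smooth over $A$ at $\fp$. A uniformizer at $\fp$ is then part of a regular system of parameters of $R_0$, and we can take the chart to be of type $1$. In the situation of \ref{poly}, the chart can be taken \'etale.
\end{sbpara}

\begin{sbpara}
We prove Theorems \ref{main} and \ref{main2}. Over $X_\cK$, let $Z_\Sig\subset\oM_{\cK,\Sig}$ be the closed set of points that lie in no chart. By \ref{chart}, the proper transition maps send $Z_{\Sig'}$ into $Z_\Sig$. Their images stabilize because $Z_\Sig$ is Noetherian. There are only countably many $\Sig$. So if every $Z_\Sig$ were nonempty, we could choose a compatible system of $k$-points in them, contradicting \ref{exist}. Hence $Z_\Sig$ is empty for some $\Sig$, and then for all its subdivisions.

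The same argument applies to charts of type $1$ over $X'_\cK\setminus\{\infty\}$, and to charts of type $\infty$ on the fibre over $\infty$. In the situation of \ref{poly}, it applies to \'etale charts of each of the three kinds. Let $\Sig_\cK$ be a common subdivision of the decompositions so obtained.

In any chart, $\cM_\cK$ is the inverse image of the torus in $\Spec k[P]$. This proves (1). A chart of type $1$ or $\infty$ factors through
\[
(\Spec k[P]\times\bA^r)\times_{\bA^1}X_0,
\]
where $X_0\subset X$ is an open set on which the distinguished function is \'etale and, for type $\infty$, vanishes only at $\infty$. This scheme is log smooth over $X$. That proves (2), and also Theorem \ref{main2}.

If $\sig$ is regular, then $P[1/p]\cong\N[1/p]^i\times\Z[1/p]^j$ for some $i$ and $j$. So $\Spec k[P]$ admits a universal homeomorphism to $\bA^i\times\mathbb G_m^j$ that respects the boundary. This proves (3). \qed
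\end{sbpara}

\subsection{An example}

\begin{sbpara}
We prove Proposition \ref{sharp}, using the variable $T$ in \ref{fan}. Embed $\F_{q^2}$ in $M_2(\F_q)$, and let $\cK$ be the inverse image of
\[
H=\left\{\begin{pmatrix}1&\eta\\0&1\end{pmatrix}\ \middle|\ \eta\in\F_{q^2}\right\}\subset\GL_4(A/TA).
\]
Over $A[1/T]$, the scheme $\cM^4_T$ is the complement of the $\F_q$-rational hyperplanes in $\mathbb P^3$, with a basis of the $T$-torsion as homogeneous coordinates \cite[5.1.4]{FKS}. After a linear change over $\F_{q^2}$ in each pair of coordinates, $\eta$ acts by
\[
(x_1:x_2:y_1:y_2)\mapsto(x_1:x_2:y_1+\eta x_1:y_2+\eta^qx_2).
\]
The point $(x_1:x_2)=(1:0)$ is not rational for the original $\F_q$-structure.

Put $x_1=1$, $x_2=x$, $t=1/y_1$ and $u=y_2/y_1$. Let $O\subset\Spec k[T^{\pm1},x,t,u]$ be the open set on which the following are invertible: the nonzero torsion points in the span of the first pair, $t$ times each of the other torsion points, and the elements $1+\eta t$. It is affine and $H$-stable, and $H$ acts trivially on its divisor $t=0$.

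On $O$ we have $s_T=(0,0,w(t),0)$, and the point at $q^2$ lies on the polygon. So $O$ maps to $\oM_{\cK(T),\Sig}$ for every $\Sig$. On $t=0$, the image point determines the two edge polynomials of $\phi_T$ up to rescaling the variable. These determine $x$ and $u$ up to finitely many choices. So the map is quasi-finite and birational, hence an open immersion. Thus $O/H$ is open in $\oM_{\cK,\Sig}$.
\end{sbpara}

\begin{sbpara}
Suppose that $O/H$ is log regular. Its reduced boundary $Z$ is universally homeomorphic to the smooth divisor $t=0$, so $Z$ is geometrically unibranch. The components of a toric boundary are normal, so $Z$ is normal.

The functions
\[
U_1=y_2-xy_1^q,\qquad U_2=y_2^q-x^qy_1
\]
are $H$-invariant, and $-xU_2/U_1$ restricts to $u^q$ on $t=0$. So $u^q$ is a rational function on $Z$ that is integral over it, and it is therefore regular on $Z$. Lift it to an $H$-invariant function $f$ on $O$.

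The restriction of $f$ to $x=0$, $T=1$ lies in $k(y_1^{q^2}-y_1,\,y_2)$. Taking leading homogeneous parts shows that its value on $t=0$ lies in $k(u^{q^2})$. But this value is $u^q$, which is a contradiction. \qed
\end{sbpara}

\end{document}
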